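# The local abelian envelopes of Brauer and cobordism categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the set of local abelian envelopes, called the spectrum, of the Brauer category of a representation-finite algebra with involution. It is an explicit disjoint union of affine spaces indexed by superdimensions. For a representation-infinite algebra the spectrum is empty or has cardinality $2^{|k|}$. We then treat the four families of cobordism categories studied by Flake, Laugwitz and Posur, and answer two of their questions over an algebraically closed field $k$ of characteristic zero. For a handle of square zero the spectrum is always larger than a line, and every abelian envelope of one of these cobordism categories has the quotient property.

## I. Introduction

Throughout, $k$ is an algebraically closed field of characteristic zero. A *tensor category* is an essentially small, abelian, $k$-linear, rigid symmetric monoidal category in which $\operatorname{End}(\mathbf 1)$ is a field. It is *pre-Tannakian* if objects have finite length and morphism spaces are finite-dimensional over this field.

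Let $\mathcal D$ be a $k$-linear rigid symmetric category defined by diagrams. By Coulembier [Co3], there is a family of functors $\mathcal D\to\mathcal U$ to tensor categories such that every faithful monoidal functor from $\mathcal D$ to a tensor category extends to an exact functor on exactly one $\mathcal U$. These are the *local abelian envelopes*, and they form the *spectrum* $\operatorname{Spec}\mathcal D$. We call a point *rational* if $\operatorname{End}_{\mathcal U}(\mathbf 1)=k$. Readers who require $\operatorname{End}(\mathbf 1)=k$ of all tensor categories should keep only the rational points.

Flake, Laugwitz and Posur [FLP] showed that certain cobordism categories have at least $|k|$ local abelian envelopes. They ask what the spectrum of a diagrammatic category is, and whether it is exactly $k$ in their examples [FLP, Question 1.2]. They also ask whether a cobordism category can have an abelian envelope without the *quotient property*, that is, one in which not every object is a quotient of an object of $\mathcal D$ [FLP, Question 1.3].

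### Brauer categories of algebras

Let $A$ be a finite-dimensional algebra with an anti-involution $*$, and let $\tau:A\to k$ be linear with $\tau(ab)=\tau(ba)$ and $\tau(a^*)=\tau(a)$. The category $\operatorname{Br}(A,\tau)$ is built from Brauer diagrams whose strands are labelled by $A$, with loops evaluated by $\tau$. The purely even Frobenius Brauer categories of [SS] are of this form.

Let $M_i$, $i\in\mathbb I$, be the indecomposable $A$-modules, with characters $\chi_i$, and let $M_{i^*}$ be the dual of $M_i$. A self-dual $M_i$ is orthogonal or symplectic.

**Theorem A.** *If $A$ is representation-finite, then $\operatorname{Spec}\operatorname{Br}(A,\tau)$ is in bijection with the following triples $(I,\sigma,\mathfrak p)$.*

1. *$I=I^*$ is a subset of $\mathbb I$ such that $\bigoplus_{i\in I}M_i$ is a faithful module.*
2. *$\sigma$ assigns to each $i\notin I$ a superdimension $(m_i|n_i)$, with $\sigma(i^*)=\sigma(i)$. Here $n_i$ is even if $M_i$ is orthogonal, and $m_i$ is even if $M_i$ is symplectic.*
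3. *$\mathfrak p$ is a point of the scheme $X(I,\sigma)\subset\mathbb A^I_k$ given by the linear equations*
$$d_i=d_{i^*},\qquad \sum_{i\in I}d_i\chi_i+\sum_{i\notin I}(m_i-n_i)\chi_i=\tau .$$

*The rational points are those with $\mathfrak p$ closed.*

The envelopes at rational points are described as representation categories in Proposition 2.5.

**Theorem B.** *For any $A$, the spectrum of $\operatorname{Br}(A,\tau)$ is non-empty if and only if $\tau(\operatorname{rad}A)=0$. If this holds and $A$ is representation-infinite, the spectrum has cardinality $2^{|k|}$.*

### Cobordism categories

Let $u\in k[x]$ be monic and non-constant, and let $\alpha=(\alpha_i)_{i\ge0}$ satisfy the linear recurrence given by $u$. In the category $\mathrm{Cob}_{\alpha,u}$ of [KS], [KOK], morphisms are combinations of oriented two-dimensional cobordisms. A closed surface of genus $i$ equals $\alpha_i$, and the handle $x$ satisfies $u(x)=0$. Following [FLP], the subcategory $\mathcal F\text{-}\mathrm{Cob}_{\alpha,u}$ restricts the number of boundary circles of each component. This number is arbitrary for $\mathcal F=\mathcal S$, even for $\mathcal H$, two for $\mathcal O$, and one or two for $\mathcal O'$.

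A cubic form is *concise* if no linear change of coordinates expresses it in fewer variables.

**Theorem C.** *Let $\mathcal D=\mathcal F\text{-}\mathrm{Cob}_{\alpha,u}$.*

1. *For $\mathcal F=\mathcal O,\mathcal O'$, the spectrum and its rational points are given by Theorem A, with $A=k[x]/(u)$ and $\tau(x^i)=\alpha_{i+1}$.*
2. *For $\mathcal F=\mathcal H,\mathcal S$, the spectrum is empty if $u$ has a repeated non-zero root or $x^3$ divides $u$.*
3. *For $\mathcal F=\mathcal H,\mathcal S$ and every other $u$ with $u(0)=0$, the spectrum has cardinality $2^{|k|}$. Moreover, the set of equivalence classes of concise cubic forms, in any number of variables, embeds into the set of rational points.*

The examples in [FLP, Question 1.2] are the following special case.

**Corollary D.** *Let $u=x^2$ and $\alpha=(s,t,0,0,\dots)$. For $\mathcal F=\mathcal O,\mathcal O'$ the spectrum is $\mathbb A^1_k\sqcup\mathbb N^2$, and its set of rational points is $k\sqcup\mathbb N^2$. For $\mathcal F=\mathcal H,\mathcal S$ it has cardinality $2^{|k|}$, and its rational points contain the classification of cubic forms.*

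Here $\mathbb N^2$ indexes the supergroups $\operatorname{OSp}(m|2n)$. In view of the last statement, we do not attempt a parametrization for $\mathcal H$ and $\mathcal S$. Our final result answers [FLP, Question 1.3] over $k$ in the negative.

**Corollary E.** *The category $\mathcal F\text{-}\mathrm{Cob}_{\alpha,u}$ has an abelian envelope if and only if $u$ is squarefree and, in case $\mathcal F=\mathcal H,\mathcal S$, also $u(0)\neq0$. The envelope then has the quotient property.*

### Method and earlier work

A functor out of $\operatorname{Br}(A,\tau)$ is an $A$-module object $V$ with a symmetric form. We show that, after a faithfully flat base change, $V$ becomes $\bigoplus M_i\otimes H_i$ for canonical multiplicity objects $H_i$. Such a base change does not affect the local envelope. Each $H_i$ behaves either like the generator of a Deligne category or like a superspace, and this gives Theorem A.

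The work closest to ours is [FLP].

- The lower bound $|k|$ for $u=x^2$ is [FLP, Theorem C(4)]. We give the exact spectrum, or its exact cardinality.
- Envelopes *with* the quotient property are excluded for non-squarefree $u$ in [FLP, Theorem C(5)]. We exclude all envelopes.
- The existence statement in Corollary E follows directly from [FLP] and [CEOP].
- Theorem C(2) rests on a trace obstruction of the kind used in [KOK]; compare also [FLP, Proposition 3.16].

Our normal form adapts Auslander's functorial method [Au] and the reduction of forms modulo a radical [QSS]. It is combined with Deligne's local splitting lemma [De1].

## II. A first example: the dual numbers

Let $A=k[x]/(x^2)$, $\tau(1)=t$ and $\tau(x)=0$. A functor out of $\operatorname{Br}(A,\tau)$ is an orthogonal object $V$ of dimension $t$ with a self-adjoint endomorphism $x$ of square zero. The multiplicity objects are
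$$H_2=V/\ker x,\qquad H_1=\ker x/\operatorname{im}x .$$
Both are orthogonal, and $2\dim H_2+\dim H_1=t$. The filtration of $V$ need not split, but after base change $V\cong (A\otimes H_2)\oplus H_1$.

The functor is faithful exactly when no Schur functor kills $H_2$. There is no condition on $H_1$, so two cases occur.

- No Schur functor kills $H_1$. Then the envelope depends only on $r=\dim H_2$. These points form the line.
- Some Schur functor kills $H_1$. Then $H_1$ has a superdimension $(m|2n)$, and $r=(t-m+2n)/2$. This gives one further point for each pair $(m,n)$.

For instance, $(m|2n)=(0|0)$ is the unique point at which $V\xrightarrow{x}V\xrightarrow{x}V$ is exact. Over a given $r\in k$ there is one envelope if $t-2r\notin\mathbb Z$, and there are infinitely many otherwise.

## 1. Realizations

### 1.1. The spectrum

All our diagram categories $\mathcal D$ are completed under direct sums and summands. A *realization* is a $k$-linear symmetric monoidal functor $F:\mathcal D\to\mathcal T$ to a tensor category. An *exact tensor functor* is an exact such functor between tensor categories; it is automatically faithful. Working with symmetric functors does not change the spectrum [FLP, Theorem D].

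Let $\operatorname{Ab}(\mathcal D)$ be Freyd's free abelian category. Exact functors from it to an abelian category are equivalent, by restriction, to additive functors from $\mathcal D$. Write $\mathcal K(F)$ for the Serre subcategory killed by the exact extension of $F$. We use the theory of local envelopes [Co3] in the following form; see [BHP] and [BK] for the tensor structure and rigidity.

**Proposition 1.1.** *The quotient $\mathcal U_F=\operatorname{Ab}(\mathcal D)/\mathcal K(F)$ is a tensor category. A realization $G$ extends to an exact tensor functor on $\mathcal U_F$ if and only if $\mathcal K(G)=\mathcal K(F)$, and the extension is essentially unique. The local abelian envelopes are the $\mathcal U_F$ with $F$ faithful.*

Call $F$ and $G$ *linked* if $\mathcal K(F)=\mathcal K(G)$. Thus $\operatorname{Spec}\mathcal D$ is the set of linkage classes of faithful realizations. We use the following consequences without comment.

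- Composing with an exact tensor functor preserves the linkage class.
- Linked realizations share every property that exact tensor functors preserve and reflect. In particular, they kill the same morphisms.
- Linked realizations stay linked after precomposition with a monoidal functor $\mathcal D'\to\mathcal D$.

In all our examples $\operatorname{Ab}(\mathcal D)$ has at most $|k|$ isomorphism classes of objects. Hence $|\operatorname{Spec}\mathcal D|\le 2^{|k|}$.

### 1.2. Base change

Let $R\neq0$ be a commutative algebra in $\operatorname{Ind}\mathcal T$. The functor $R\otimes-$ is exact and faithful. Let $\mathcal T_R$ be the rigid symmetric category with the objects of $\mathcal T$ and the morphism spaces $\operatorname{Hom}_R(R\otimes X,R\otimes Y)$. A statement holds *locally* if it holds in some $\mathcal T_R$.

Finitely many local isomorphisms or splittings can be realized over a single $R$, by taking tensor products. After dividing $R$ by a maximal ideal, we may also assume that $\operatorname{End}_{\mathcal T_R}(\mathbf 1)$ is a field.

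**Lemma 1.2.**

1. *Every epimorphism in $\mathcal T$ splits locally.*
2. *Locally isomorphic realizations $F,G:\mathcal D\to\mathcal T$ are linked.*

*Proof.* Part (1) is [De1, Lemme 7.14]. For (2), the additive functors $R\otimes F$ and $R\otimes G$ are isomorphic. Hence so are their exact extensions to $\operatorname{Ab}(\mathcal D)$, and these have kernels $\mathcal K(F)$ and $\mathcal K(G)$. ∎

### 1.3. Paired families and their types

Fix a finite set with an involution $i\mapsto i^*$ and signs $\kappa_i$, where $\kappa_i=1$ if $i\ne i^*$. A *paired family* in $\mathcal T$ consists of objects $H_i$ and non-degenerate pairings $h_i:H_i\otimes H_{i^*}\to\mathbf 1$ such that the transpose of $h_{i^*}$ is $\kappa_ih_i$. This amounts to one arbitrary, orthogonal or symplectic object for each orbit.

An object is *Schur-finite* if some Schur functor kills it. By [De2] it is then killed by the same Schur functors as a unique superspace $k^{m|n}$. We call $(m|n)$ its superdimension.

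The *type* of a paired family is the triple $(I,\sigma,\mathfrak p)$ defined as follows. The set $I$ indexes the Schur-infinite members, and $\sigma$ records the superdimensions of the others. The prime $\mathfrak p$ is the kernel of
$$k[d_i:i\in I]\to\operatorname{End}(\mathbf 1),\qquad d_i\mapsto\dim H_i.$$
Exact tensor functors preserve types.

Call a triple *admissible* if $I$ and $\sigma$ are $*$-invariant, all $d_i-d_{i^*}$ lie in $\mathfrak p$, and the following holds for $i=i^*\notin I$: the number $n_i$ is even if $\kappa_i=1$, and $m_i$ is even if $\kappa_i=-1$.

**Proposition 1.3.** *The types are exactly the admissible triples. Each occurs in a semisimple pre-Tannakian category $\mathcal M\supset\mathrm{sVec}$ over the algebraic closure $L$ of the residue field of $\mathfrak p$. Any two paired families of the same type are connected by a zigzag of exact tensor functors.*

*Proof.* For $d\in L$ choose $\gamma\in k$ with $\gamma,d-\gamma\notin\mathbb Z$. Deligne's categories $\operatorname{Rep}_L(O_\gamma)$ and $\operatorname{Rep}_L(O_{d-\gamma})$ are semisimple [De3]. In their product, the sum $X_d$ of the two generators is a Schur-infinite orthogonal object of dimension $d$. Using $GL$ instead of $O$ gives an object without a form. Tensoring $X_{-d}$ with an odd line gives a symplectic one.

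Let $\mathcal M$ be the product of $\mathrm{sVec}_L$ with one such category for each orbit in $I$. Together with superspaces for $i\notin I$, we obtain a *standard family* of any admissible type.

Now let $H$ be a paired family in $\mathcal T$. Extend scalars algebraically and pass to $\mathbb Z/2$-graded objects. We may then assume that $K=\operatorname{End}(\mathbf 1)$ is algebraically closed and that $\mathcal T\supset\mathrm{sVec}_K$. Twisting by the odd line reduces symplectic members to orthogonal ones. Embed $L$ in $K$ compatibly with the dimensions.

Let $\mathcal T_0$ be the tensor subcategory generated by $\mathrm{sVec}_K$ and the Schur-finite $H_i$. By Deligne's theorem [De2], it is pre-Tannakian and has an exact tensor functor to $\mathrm{sVec}_K$. This functor carries these $H_i$ to the standard superspaces with their forms. In particular, the type is admissible.

Let $H_i$ be Schur-infinite of dimension $d$. Every non-zero tensor ideal of $\operatorname{Rep}_K(O_d)$ or $\operatorname{Rep}_K(GL_d)$ contains a Schur functor of the generator [Co1]. So $H_i$ defines a faithful functor on this category. It therefore extends to an exact tensor functor on the abelian envelope $\mathcal V_i$, which exists by [EHS], [Co2]. The same applies to the standard object, which also shows that $\mathcal V_i$ is pre-Tannakian.

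Exact tensor functors out of pre-Tannakian categories over $K$ induce an exact tensor functor on their Deligne product [De1, §5]. Taking one factor $\mathcal V_i$ for each orbit in $I$, we obtain
$$\mathcal T\longleftarrow\mathcal T_0\boxtimes\big(\boxtimes_i\mathcal V_i\big)\longrightarrow\mathcal M_K\longleftarrow\mathcal M .$$
This connects $H$ with the standard family. ∎

### 1.4. Tests

A *test* is a fixed recipe which builds an object from a realization in finitely many steps, using tensor products, duals, sums, kernels, cokernels and images. A realization *passes* the test if this object is non-zero. Linked realizations pass the same tests.

**Lemma 1.4.** *Let $(T_\lambda)_{\lambda\in\Lambda}$ be tests. Suppose that for each finite $S\subset\Lambda$ some faithful realization $F_S$ passes exactly the $T_\lambda$ with $\lambda\in S$. Then $|\operatorname{Spec}\mathcal D|\geq2^{|\Lambda|}$.*

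*Proof.* Let $\Sigma\subset\Lambda$. Choose an ultrafilter on the set of finite subsets of $\Sigma$ which contains $\{S:\lambda\in S\}$ for each $\lambda\in\Sigma$. The ultraproduct of the targets of the $F_S$ is a tensor category, and the $F_S$ define a faithful realization in it. Tests are computed componentwise. So this realization passes $T_\lambda$ exactly when $\lambda\in\Sigma$. ∎

## 2. Brauer categories of algebras

### 2.1. Diagrams

The category $\operatorname{Br}(A,\tau)$ is generated by objects $[n]$, $n\ge0$. Morphisms are spanned by Brauer diagrams with oriented strands labelled linearly by $A$. Labels multiply along strands, reversing a strand applies $*$, and a loop labelled $a$ equals $\tau(a)$.

A realization $F_V$ is the same as an *orthogonal $A$-object* with trace $\tau$. This means an object $V$ with a non-degenerate symmetric form and an $A$-action, such that $a^*$ is adjoint to $a$ and $\operatorname{tr}(a)=\tau(a)$.

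Here and in the cobordism categories we have
$$\operatorname{Hom}([n],[0])=\bigoplus_\pi\bigotimes_{b\in\pi}C_{|b|},$$
where $\pi$ runs over the set partitions of the $n$ legs and $C_j$ is the space of connected diagrams with $j$ legs. By rigidity, faithfulness can be checked on these spaces. We use only direct sum decompositions of $V$ for which all connected diagrams are block diagonal.

**Lemma 2.1.** *Suppose that $V$ has $N$ summands isomorphic to $Q$, and that*
$$C_j\otimes_k\operatorname{End}(\mathbf 1)\to\operatorname{Hom}(Q^{\otimes j},\mathbf 1)$$
*is injective for all $j\ge1$. Then $F_V$ is injective on $\operatorname{Hom}([n],[0])$ for $n\le N$.*

*Proof.* Let $z=\sum z_\pi\ne0$, and choose $\pi$ finest with $z_\pi\ne0$. Restrict the legs in different blocks of $\pi$ to different copies of $Q$. This kills each $z_{\pi'}$ for which $\pi'$ does not refine $\pi$, so only $z_\pi$ remains. Its image is non-zero, because in a tensor category the map $\operatorname{Hom}(X,\mathbf 1)\otimes_{\operatorname{End}(\mathbf 1)}\operatorname{Hom}(Y,\mathbf 1)\to\operatorname{Hom}(X\otimes Y,\mathbf 1)$ is injective. ∎

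### 2.2. Split objects and multiplicities

A pairing $b$ of $A$-modules is *compatible* if $b(am,m')=b(m,a^*m')$. Fix non-degenerate compatible pairings $b_i:M_i\otimes M_{i^*}\to k$ such that the transpose of $b_{i^*}$ is $\kappa_ib_i$, with $\kappa_i=\pm1$ and $\kappa_i=1$ for $i\neq i^*$. This is possible for $i=i^*$ because $\operatorname{End}(M_i)$ is local: the symmetric or the skew part of a non-degenerate pairing is non-degenerate.

A paired family $H$ with finitely many non-zero members defines an orthogonal $A$-object
$$W(H)=\bigoplus_iM_i\otimes H_i,\qquad\text{with form }\ \sum_i b_i\otimes h_i$$
and trace $\sum_i\dim(H_i)\chi_i$. By Proposition 1.3, its linkage class depends only on the type of $H$.

**Lemma 2.2.** *Let $H$ have type $(I,\sigma,\mathfrak p)$, and suppose that $W(H)$ has trace $\tau$. Then $F_{W(H)}$ is faithful if and only if $\bigoplus_{i\in I}M_i$ is a faithful module.*

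*Proof.* Suppose that $a\ne0$ kills this module. Then $a$ acts on $W(H)$ through a Schur-finite summand. So $c\circ a^{\otimes n}$ maps to zero for some Young symmetrizer $c$. This morphism is non-zero in $\operatorname{Br}(A,\tau)$, since distinct permutations give distinct diagrams.

Conversely, suppose that the module is faithful. We may assume $\mathcal T\supset\mathrm{sVec}$. Adding $k^{2N|2N}$ to each $H_i$ with $i\in I$ does not change the type. Afterwards $W(H)$ contains $N$ orthogonal copies of the faithful module $Q=\bigoplus_{i\in I}M_i\otimes k^2$. Apply Lemma 2.1 for every $N$. ∎

Let $V$ be an $A$-object in any $k$-linear abelian category. For a finite-dimensional module $M$, let $[M,V]\subset M^*\otimes V$ be the subobject of $A$-linear maps. The functor $[-,V]$ is left exact, and $[A,V]=V$.

Let $M_i\to M_i^+$ be a minimal left almost split map. Thus a map from $M_i$ to an indecomposable module factors through it exactly when it is not an isomorphism. Define the *multiplicity object*
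$$H_i(V)=\operatorname{coker}\big([M_i^+,V]\to[M_i,V]\big),$$
with projection $q_i:[M_i,V]\to H_i(V)$. This construction commutes with exact $k$-linear functors. Moreover $H_i(M_j\otimes X)$ equals $X$ for $i=j$ and vanishes otherwise.

**Lemma 2.3.** *Let $A$ be representation-finite. A morphism $\varphi:W\to V$ of $A$-objects is an isomorphism if every $H_i(\varphi)$ is.*

*Proof.* Let $\Phi$ be a contravariant $k$-linear functor on $A$-modules such that every $\Phi(M_i^+)\to\Phi(M_i)$ is an epimorphism. Then $\Phi=0$. Indeed, $\Phi(M_i)$ is the sum of the images of $\Phi(f)$ for non-isomorphisms $f$ from $M_i$ to indecomposables, and sufficiently long composites of such maps vanish.

Applied to $\operatorname{coker}[-,\varphi]$, this shows that $[-,\varphi]$ is an epimorphism. With $Z=\ker\varphi$, the sequence $0\to[-,Z]\to[-,W]\to[-,V]\to0$ is therefore exact.

Let $N_i$ be the cokernel of $M_i\to M_i^+$. For each $Y$, the complex
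$$0\to[N_i,Y]\to[M_i^+,Y]\to[M_i,Y]\to0$$
has homology only at the right end, where it is $H_i(Y)$. Hence $0\to H_i(Z)\to H_i(W)\to H_i(V)\to0$ is exact, and $H_i(Z)=0$ for all $i$. The first paragraph now gives $[-,Z]=0$. Evaluate at $A$. ∎

### 2.3. The normal form

**Proposition 2.4.** *Let $A$ be representation-finite and let $V$ be an orthogonal $A$-object in $\mathcal T$. Then the $H_i(V)$ form a paired family $H(V)$ in $\mathcal T$, and $V$ is locally isomorphic to $W(H(V))$ as an orthogonal $A$-object.*

*Proof.* Write $H_i=H_i(V)$. Choose sections of all $q_i$ in some $\mathcal T_R$. They define an $A$-linear map $\varphi:W=\bigoplus M_i\otimes H_i\to V$ in $\mathcal T_R$ with $H_i(\varphi)=\mathrm{id}$. By Lemma 2.3, applied in the category of $R$-modules, $\varphi$ is an isomorphism.

Let $\beta$ be the pullback of the form of $V$. Writing $\operatorname{Bil}$ for compatible pairings, we have
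$$\beta\in\bigoplus_{j,l}\operatorname{Bil}(M_j,M_l)\otimes\operatorname{Hom}_{\mathcal T_R}(H_j\otimes H_l,\mathbf 1).$$
The degenerate pairings form a subspace of $\operatorname{Bil}(M_j,M_l)$. It is the whole space unless $l=j^*$, in which case it has the complement $kb_j$. So we can write uniquely
$$\beta=\beta_0+\beta_1,\qquad\beta_0=\sum_ib_i\otimes h_i,$$
where $\beta_1$ involves only degenerate pairings. By uniqueness, both summands are symmetric.

Regard forms as maps $W\to W^\vee$. Among the objects $\bigoplus M_j\otimes X_j$, the $A$-linear maps whose components $M_j\to M_l$ are non-isomorphisms form a nilpotent ideal. This ideal contains $\beta_1$. Hence $\beta_0$ is invertible, and $\rho=\beta_0^{-1}\beta_1$ is nilpotent and self-adjoint for $\beta_0$. The finite binomial series $(1+\rho)^{1/2}$ is then an $A$-linear isometry $(W,\beta)\to(W,\beta_0)$.

It remains to show that $h_i$ is defined in $\mathcal T$. Pulling back the form of $V$ gives a morphism in $\mathcal T$,
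$$\tilde h_i:[M_i,V]\otimes[M_{i^*},V]\to\operatorname{Bil}(M_i,M_{i^*})\otimes\mathbf 1\to\mathbf 1,$$
where the second arrow takes the coefficient of $b_i$. A composite of maps between indecomposables is invertible only if each factor is. Computing with $W$ therefore gives $\tilde h_i=h_i\circ(q_i\otimes q_{i^*})$ in $\mathcal T_R$.

By faithful flatness, $\tilde h_i$ factors through $q_i\otimes q_{i^*}$ already in $\mathcal T$. The resulting pairing has base change $h_i$. It is thus non-degenerate and has the required symmetry. ∎

### 2.4. Proofs of Theorems A and B

*Proof of Theorem A.* By Proposition 2.4 and Lemma 1.2, the realization $F_V$ is linked to $F_{W(H(V))}$. So its linkage class is determined by the type of $H(V)$. Conversely, linked realizations have the same type, because multiplicity objects commute with exact tensor functors.

By Proposition 1.3, an admissible type comes from a realization exactly when it satisfies the trace equation in (3). By Lemma 2.2, faithfulness is condition (1).

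The field $\operatorname{End}_{\mathcal U}(\mathbf 1)$ contains the residue field of $\mathfrak p$, which is generated by the dimensions of the $H_i$. It also embeds in $L$, by the standard family. So it equals $k$ exactly when $\mathfrak p$ is closed. ∎

**Proposition 2.5.** *At a rational point, let $H$ be the standard family in $\mathcal M$, and let $\Gamma$ be the group scheme in $\mathcal M$ of $A$-linear isometries of $W(H)$. The local envelope is pre-Tannakian. It is the category of $\Gamma$-modules in $\mathcal M$ on which the fundamental group $\pi(\mathcal M)\to\Gamma$ acts canonically.*

*Proof.* The envelope has an exact tensor functor $\omega$ to $\mathcal M$, so it is pre-Tannakian. By [De1, Théorème 8.17], the assertion holds with $\underline{\operatorname{Aut}}^\otimes(\omega)$ in place of $\Gamma$.

For each algebra $R$, automorphisms of the exact functor $R\otimes\omega$ correspond to automorphisms of its restriction to $\operatorname{Br}(A,\tau)$. This follows from the universal properties of $\operatorname{Ab}$ and of Serre quotients. Since tensor products are exact, monoidality can also be checked after restriction. Hence $\underline{\operatorname{Aut}}^\otimes(\omega)=\Gamma$. ∎

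*Proof of Theorem B.* Nilpotent endomorphisms in a tensor category have trace zero, so $\tau(\operatorname{rad}A)=0$ is necessary. If it holds, then $\tau=\sum c_i\chi_i$, summed over the simple modules, with $c_i=c_{i^*}$.

Let $I$ index the indecomposables which are simple, projective or injective. For $i\in I$ take a standard Schur-infinite $H_i$, of dimension $c_i$ if $M_i$ is simple and of dimension $0$ otherwise. Then $V_0=W(H)$ is a faithful realization by Lemma 2.2.

Let $\Lambda$ be the set of $*$-orbits in $\mathbb I\setminus I$. For finite $S\subset\Lambda$, add to $V_0$ the summands $M_i\otimes k^{2|2}$ for all $i$ lying in an orbit from $S$. The result has trace $\tau$ and is faithful. Its multiplicity object at $i\notin I$ is non-zero exactly when the orbit of $i$ lies in $S$. So Lemma 1.4 gives at least $2^{|\Lambda|}$ points.

Finally let $A$ be representation-infinite. By the second Brauer–Thrall theorem [Ba], there are infinitely many indecomposables of some fixed dimension. They form a constructible subset of the module variety with infinitely many orbits, hence with $|k|$ orbits by Rosenlicht's theorem. Thus $|\Lambda|=|k|$. ∎

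## 3. Cobordism categories of types $\mathcal O$ and $\mathcal O'$

Let $A=k[x]/(u)$ with the trivial involution, and let $\tau(x^i)=\alpha_{i+1}$. Then $A$ is representation-finite, and $\mathcal O\text{-}\mathrm{Cob}_{\alpha,u}=\operatorname{Br}(A,\tau)$.

A realization of $\mathcal O'\text{-}\mathrm{Cob}_{\alpha,u}$ is an orthogonal $A$-object $V$ with trace $\tau$, together with a vector $v:\mathbf 1\to V$ satisfying $\langle v,x^iv\rangle=\alpha_i$. So Theorem C(1) follows from the next result.

**Proposition 3.1.** *Forgetting $v$ gives a bijection of spectra which identifies the rational points.*

*Proof.* Fix a linear form $\theta$ on $A$ such that $\theta(ab)$ is non-degenerate. The form on $V$ equals $\theta\circ h$ for a unique symmetric $A$-bilinear $h:V\otimes V\to A\otimes\mathbf 1$. The element $c=h(v,v)$ lies in $A$ and is determined by $\alpha$.

The pair $(V,v)$ decomposes according to the roots of $u$. In Steps 1 and 2 we work with one summand at a time. Thus $A=k[y]/(y^e)$, with maximal ideal $\mathfrak m$. Let $(V,v)$ be faithful.

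*Step 1: splitting off a fixed module.* The multiplicity object of the free module is $H=V/\ker y^{e-1}$, with form $h \bmod\mathfrak m$. It is Schur-infinite by Theorem A. Faithfulness gives $y^{e-1}v\ne0$, so the image $\bar v$ of $v$ in $H$ is non-zero.

If $c\notin\mathfrak m$, put $E=k$ and $H'=\bar v^\perp$. If $c\in\mathfrak m$, let $E$ be a hyperbolic plane and put $H'=\bar v^\perp/\bar v$. In both cases $H\cong E\perp H'$ locally. In the second case, split the epimorphism $\langle\bar v,-\rangle$ to obtain a hyperbolic plane containing $\bar v$; its orthogonal complement maps isometrically onto $H'$.

By Proposition 2.4, $V$ is locally isometric to $N\perp V'$. Here $N=A\otimes E$, and $V'\in\mathcal T$ is obtained from $W(H(V))$ by replacing $H$ with $H'$.

Choose $v_0\in N\setminus\mathfrak mN$ with $h(v_0,v_0)=c$. Take $\sqrt c$ in the first case, and $e_1+\frac c2e_2$ for a hyperbolic basis in the second. The pair $(N,v_0)$ depends only on $\alpha$.

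*Step 2: moving the vector.* Choose $R$ such that $R_0=\operatorname{End}_{\mathcal T_R}(\mathbf 1)$ is a field, the isometry above exists, and the epimorphism $h(v,-)\bmod\mathfrak m$ splits. Then $v$ and $v_0$ lie in $\operatorname{Hom}_{\mathcal T_R}(\mathbf 1,V)$, a module over the local ring $A\otimes R_0$. Each of them pairs to a unit with some vector.

Whenever $h(w,w)$ is a unit, the reflection
$$s_w=\mathrm{id}-2h(w,w)^{-1}h(w,-)w$$
is an $A$-linear isometry of $V$ in $\mathcal T_R$. If $c-h(v,v_0)$ is a unit, then $s_{v-v_0}$ sends $v$ to $v_0$.

Otherwise choose $w$ such that $h(w,w)$, $h(w,v)$ and $h(w,v_0)$ are units. This is possible because, modulo $\mathfrak m$, these are three non-zero polynomial functions of $w$ over an infinite field. Then
$$c-h(s_wv,v_0)=c-h(v,v_0)+2h(w,v)h(w,v_0)h(w,w)^{-1}$$
is a unit, and the previous case applies to $s_wv$.

*Step 3: injectivity.* By Lemma 1.2, $(V,v)$ is linked to $(N\perp V',v_0)$. The latter is the composite of a fixed functor to $\operatorname{Br}(A,\tau-\chi_N)$ with $F_{V'}$. The type of $V'$ is determined by that of $V$, since each $H'$ is Schur-infinite of dimension $\dim H-\dim E$. So the class of $V$ determines that of $(V,v)$.

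*Step 4: surjectivity.* By Theorem A, every point is represented by $N\perp V'$ with $F_{V'}$ faithful. The target can be chosen over $k$ if the point is rational. We claim that $(N\perp V',v_0)$ is faithful.

Write a non-zero morphism $[n]\to[0]$ as $\sum_Sz_S$, where $S$ is the set of legs forming singleton blocks. Choose $S$ minimal with $z_S\ne0$. Restrict the legs in $S$ to $N$ and the others to $V'$. Only $z_S$ survives, because $v_0\perp V'$. Its image is non-zero, because $a\mapsto\langle av_0,-\rangle$ is injective and $F_{V'}$ is faithful.

Finally, a point is rational exactly when it has a realization over $k$. So rational points correspond. ∎

## 4. Cobordism categories of types $\mathcal H$ and $\mathcal S$

Both types contain the triple product $m:[3]\to[1]$. A commutative Frobenius algebra with surface invariants $\alpha$, whose handle satisfies $u$, gives a realization of both.

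### 4.1. The trace obstruction

*Proof of Theorem C(2).* Let $V$ be a realization, and let $y$ be the product of the distinct linear factors of $u$. Then $y$ acts nilpotently on $V$. The morphism $y\circ m$ sends $V^{\otimes2}\otimes y^jV$ into $y^{j+1}V$ for all $j$.

The filtration by the $y^jV$ splits locally, so the partial trace of $y\circ m$ over the last input is zero. This partial trace is the form $\langle xy\,\cdot\,,\cdot\rangle$. Hence $xy$ acts as zero. If the realization is faithful, then $u$ divides $xy$. ∎

For the rest of this section let $u=x^e\prod_a(x-a)$, where $e\in\{1,2\}$ and the $a$ are distinct and non-zero. Then
$$\alpha_i=s\,\delta_{i,0}+t\,\delta_{i,1}+\sum_ad_aa^{i-1}$$
for some $s,t,d_a\in k$, with $t=0$ if $e=1$.

### 4.2. A faithful realization

We use three kinds of commutative Frobenius algebras.

- Let $X_d$ be the standard Schur-infinite orthogonal object. Put $C(d,s)=\mathbf 1\oplus X_d\oplus\mathbf 1\zeta$. The first summand is the unit, $X_d\otimes X_d\to\mathbf 1\zeta$ is the form, and all other products vanish. The counit is $s$, $0$ and $1$ on the three summands. The handle is $(d+2)\zeta$, so the invariants are $(s,d+2,0,\dots)$.
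- Let $k_a$ be $k$ with counit $1/a$. Its invariants are $a^{i-1}$.
- Let $P_d$ be $k^d$ for $d\in\mathbb N$, and the generator of the semisimple category $\operatorname{Rep}(S_d)$ otherwise [De3]. It has handle $1$ and dimension $d$.

Put $P=k\times P_{-1}$, which has dimension $0$. In a product $\mathcal M$ of semisimple categories over $k$, containing $\mathrm{sVec}$, define
$$Q=C(e-3,0)\times\prod_ak_a,\qquad V_0=C(t-2,s)\times\prod_a(k_a\otimes P_{d_a})\times(Q\otimes P).$$
Then $V_0$ has invariants $\alpha$, and its handle satisfies $u$.

**Lemma 4.1.** *Let $B$ be a commutative Frobenius superalgebra whose handle and invariants are zero. Then $V_0\times B$ is a faithful realization.*

*Proof.* For $N\geq 1$ there is a functor $\operatorname{Rep}(S_{-1})\to\operatorname{Rep}(S_{-N})$ with $P_{-1}\mapsto k^{N-1}\times P_{-N}$. It is exact by semisimplicity. After applying it, $V_0$ has $N$ factors $Q$. The handle of $Q$ has minimal polynomial $u$, so the connected diagrams of genus less than $\deg u$ are independent on $Q$. Apply Lemma 2.1. ∎

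### 4.3. Cubic forms and their identities

Let $f$ be a concise cubic form on a space $W$ of dimension $r\ge1$, viewed as a symmetric trilinear form. Put $q=2r+2$, and let $W'$ be a purely odd space of dimension $q$ with a symplectic form $\omega$. Define a commutative superalgebra
$$B_f=k1\oplus W\oplus W^*\oplus k\zeta\oplus W'$$
by
$$w_1w_2=f(w_1,w_2,-),\qquad w\xi=\xi(w)\zeta,\qquad w_1'w_2'=\omega(w_1',w_2')\zeta .$$
All other products not involving $1$ are zero.

The coefficient of $\zeta$ is a Frobenius form. The handle is $(2+2r-q)\zeta=0$, and all invariants vanish. The underlying superspace $E=k^{q|q}$ and its bilinear form do not depend on $f$.

Let $G=\operatorname{OSp}(E)$, with even part $G_0$. Let $\mu_f\in E^{\otimes4}$ be the value of the connected cobordism $[0]\to[4]$ of genus zero.

**Lemma 4.2.** *If $\mu_f$ and $\mu_g$ are $G_0$-conjugate, then $f$ and $g$ are equivalent.*

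*Proof.* A conjugating map $\varphi$ preserves triple products. So $c=\varphi(1)$ satisfies $c^2=1$, and $c\varphi$ is an algebra isomorphism. Let $\mathfrak n$ be the maximal ideal of the even part of $B_f$. Conciseness gives $\mathfrak n/\mathfrak n^2=W$ and $\mathfrak n^3=k\zeta$. So the algebra determines $f$ up to equivalence. ∎

An *identity* is a linear combination $z$ of cobordisms $[n]\to[0]$ whose components have genus zero and a positive even number of boundary circles. A Frobenius algebra *satisfies* $z$ if $z$ evaluates to zero on it.

We need two facts about $G$. First, Brauer diagrams span all $G$-maps between tensor powers of $E$ [LZ]. Second, every subquotient of a finite sum of tensor powers embeds in such a sum. The second fact holds because there are enough injectives, injectives are projective [BKN], and indecomposable projectives are summands of tensor powers [CH]. See also the introduction of [ES].

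**Proposition 4.3.** *There is a finite set $Z_f$ of identities satisfied by $B_f$ with the following properties.*

1. *If $g$ has $r$ variables and $B_g$ satisfies $Z_f$, then $\mu_g\in\overline{G_0\mu_f}$.*
2. *No $C(d,s)$, and no $B_g$ with more than $r$ variables, satisfies $Z_f$.*

*Proof.* For (2), include a Young symmetrizer of the square diagram of side $q+1$. It kills $k^{q|q}$, but none of the other objects.

For (1), choose finitely many polynomials which define $\overline{G_0\mu_f}$ in the even part of $E^{\otimes4}$. Let $p$ be one of them. Put $Y=\bigoplus_{j\le d}E^{\otimes4j}$ and $\tilde\mu=(1,\mu,\dots,\mu^{\otimes d})$. For large $d$ we can write $p(\mu)=\ell(\tilde\mu)$ with an even linear form $\ell$ on $Y$.

The matrix coefficient of $\ell$ and $\tilde\mu_f$ is a function on $G$ which vanishes on $G_0$. It is therefore nilpotent. Replace $p$ by a power and $\ell$ by the corresponding tensor power, enlarging $d$. We may then assume that the matrix coefficient is zero. So $\ell$ kills the $G$-submodule $Y'\subset Y$ generated by $\tilde\mu_f$.

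Embed $Y/Y'$ in a finite sum of tensor powers. This gives a map $\psi$ on $Y$ with kernel $Y'$, whose components are combinations of Brauer diagrams. Each component of $\psi(\tilde\mu_g)$ is thus the value on $B_g$ of a fixed combination of even cobordisms. Terms with a closed component or a handle vanish on every $B_g$, and we discard them. By duality, what remains is an identity.

The algebra $B_f$ satisfies these identities. If $B_g$ does, then $\tilde\mu_g\in Y'$, and so $p(\mu_g)=0$. Take the union of these identities over all $p$. ∎

### 4.4. Detecting a single factor

A product satisfies an identity only if all its factors do. The next construction detects whether *one* factor does.

Let $V$ be any realization of type $\mathcal H$ or $\mathcal S$, and put $V'=\ker x^2$. Number the factors of $V^{\otimes(n+1)}$ from $0$ to $n$. For $1\le j\le n$, define
$$\delta_j:V^{\otimes2}\otimes V^{\otimes(n+1)}\to V^{\otimes(n+1)}$$
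as a difference of two maps. The first uses $m$ to multiply the two extra inputs into factor $0$, and the second multiplies them into factor $j$.

Let $\Delta_n\subset V'^{\otimes(n+1)}$ be the largest subobject annihilated by the sevenfold iterate of every $\delta_j$. By rigidity it is an intersection of kernels. For an identity $z:[n]\to[0]$, put
$$V(z)=(\mathrm{id}\otimes z)(\Delta_n)\subset V' .$$

**Lemma 4.4.** *Suppose that $V$ is a commutative Frobenius algebra and that $V'=\prod_\nu B_\nu\otimes P_\nu$ is a finite product. Assume that each $P_\nu$ has handle $1$, and that $B_\nu=\mathbf 1\oplus\mathfrak m_\nu$ for an ideal with $\mathfrak m_\nu^4=0$. Then $V(z)$ is the sum of those $B_\nu\otimes P_\nu$ for which $B_\nu$ does not satisfy $z$.*

*Proof.* Let $J$ be the kernel of the multiplication $V'\otimes V'\to V'$. It is generated by the differences $b\otimes1-1\otimes b$. Since $V$ is unital, $\Delta_n$ is the common annihilator of the copies of $J^7$ acting in the positions $(0,j)$.

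As $P_\nu$ has handle $1$, its comultiplication identifies it with a direct factor of $P_\nu\otimes P_\nu$. Hence
$$V'\otimes V'=\Big(\prod_\nu B_\nu\otimes B_\nu\otimes P_\nu\Big)\times V''$$
with $V''\subset J$. On the first factor $J^7=0$, because $(\mathfrak m_\nu\otimes B_\nu+B_\nu\otimes\mathfrak m_\nu)^7=0$. It follows that
$$\Delta_n=\bigoplus_\nu B_\nu^{\otimes(n+1)}\otimes P_\nu,$$
with $P_\nu$ embedded by iterated comultiplication.

Capping $n$ legs of this comultiplication by any diagram occurring in $z$ gives a connected cobordism $[1]\to[1]$. This acts on $P_\nu$ as the identity. So on the summand $\nu$, the map $\mathrm{id}\otimes z$ equals $\mathrm{id}_{B_\nu}\otimes z_{B_\nu}\otimes\mathrm{id}_{P_\nu}$. Finally, $z_{B_\nu}:B_\nu^{\otimes n}\to\mathbf 1$ is either zero or an epimorphism. ∎

*Proof of Theorem C(3).* Consider the test $T_f=V'/\sum_{z\in Z_f}V(z)$. For a finite set $S$ of concise cubic forms, put $V_S=V_0\times\prod_{g\in S}B_g$. By Lemma 4.1, this is a faithful realization over $k$. By Lemma 4.4 and Proposition 4.3(2),
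$$V_S\text{ passes }T_f\iff B_g\text{ satisfies }Z_f\text{ for some }g\in S .$$

Let $f$ and $g$ be inequivalent. After exchanging them if necessary, either $g$ has more variables, or it has equally many and $\dim G_0\mu_g\geq\dim G_0\mu_f$. In the second case $\mu_g\notin\overline{G_0\mu_f}$, by Lemma 4.2 and because the boundary of an orbit has smaller dimension. So in both cases $B_g$ does not satisfy $Z_f$. Hence $V_{\{f\}}$ and $V_{\{g\}}$ define distinct rational points.

Smooth plane cubics give $|k|$ inequivalent concise forms in three variables. Among them, choose a set $\Lambda$ of cardinality $|k|$ on which $\dim G_0\mu_f$ is constant. For $f\in\Lambda$ and finite $S\subset\Lambda$, the realization $V_S$ passes $T_f$ exactly when $f\in S$. Now apply Lemma 1.4. ∎

Corollary D follows from Theorem C. For $A=k[x]/(x^2)$, the triples of Theorem A are those listed in Section II.

## 5. Abelian envelopes

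*Proof of Corollary E.* An abelian envelope is symmetric [FLP, Theorem D], and every faithful realization over $k$ factors through it by an exact functor. So a category with an abelian envelope has exactly one rational point.

For $\mathcal F=\mathcal O,\mathcal O'$, suppose that $u$ has a repeated root. Then the characters $\chi_i$ are linearly dependent. So either the spectrum is empty, or the component with $I=\mathbb I$ has positive dimension. For $\mathcal F=\mathcal H,\mathcal S$, parts (2) and (3) of Theorem C exclude all cases not listed in the corollary.

In the listed cases, $\mathcal F\text{-}\mathrm{Cob}_{\alpha,u}$ is a tensor product of categories of the same type with linear $u$ [FLP, Proposition 3.14 and Corollary 3.15]. For $\mathcal H$ and $\mathcal S$, rescaling the counit turns each handle into $1$. Every factor therefore has an abelian envelope with the quotient property [FLP, Theorem C(1), (2)].

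These envelopes are pre-Tannakian, since each factor has a faithful realization in a semisimple pre-Tannakian category. For $\mathcal O$ and $\mathcal O'$, see Section 3. For $\mathcal H$ and $\mathcal S$, take $P_d\times P$ and argue as in Lemma 4.1.

The Deligne product of these envelopes contains $\mathcal F\text{-}\mathrm{Cob}_{\alpha,u}$ as a full subcategory, and each of its objects is a quotient of an object of that subcategory. Such an embedding is an abelian envelope by [CEOP]. ∎

## 6. Examples

### 6.1. A handle of cube zero

Let $u=x^3$ and $\mathcal F=\mathcal O$ or $\mathcal O'$. The spectrum is non-empty exactly when $\alpha_2=0$. There are three multiplicity objects, subject to
$$\dim H_1+2\dim H_2+3\dim H_3=\alpha_1,$$
and $H_3$ must be Schur-infinite. The spectrum consists of one plane, two families of lines indexed by $\mathbb N^2$, and further points indexed by $\mathbb N^2\times\mathbb N^2$. For $\mathcal F=\mathcal H,\mathcal S$ it is empty.

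### 6.2. One morphism and two morphisms

Taking $A=B\times B^{\mathrm{op}}$ with the swap involution gives the oriented Brauer category of an algebra $B$. For the path algebra of one arrow, this is the free rigid symmetric category on a morphism $f:X\to Y$, with $\dim X$ and $\dim Y$ prescribed. The multiplicity objects are $\ker f$, $\operatorname{im}f$ and $\operatorname{coker}f$. A realization is faithful exactly when $\operatorname{im}f$ is Schur-infinite.

The spectrum consists of a line, two copies of $\mathbb N^2$, and the set
$$\{(m,n,m',n')\in\mathbb N^4:\ (m-n)-(m'-n')=\dim X-\dim Y\}.$$
For two parallel morphisms, $B$ is the Kronecker algebra, and the spectrum has cardinality $2^{|k|}$ by Theorem B.

## References

[Au] M. Auslander, *Representation theory of Artin algebras II*, Comm. Algebra 1 (1974).

[Ba] R. Bautista, *On algebras of strongly unbounded representation type*, Comment. Math. Helv. 60 (1985).

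[BHP] L. Barbieri-Viale, A. Huber, M. Prest, *Tensor structure for Nori motives*, Pacific J. Math. 306 (2020).

[BK] L. Barbieri-Viale, B. Kahn, *A universal rigid abelian tensor category*, Doc. Math. 27 (2022).

[BKN] B. Boe, J. Kujawa, D. Nakano, *Complexity and module varieties for classical Lie superalgebras*, Int. Math. Res. Not. (2011).

[CEOP] K. Coulembier, P. Etingof, V. Ostrik, B. Pauwels, *Monoidal abelian envelopes with a quotient property*, J. Reine Angew. Math. 794 (2023).

[CH] J. Comes, T. Heidersdorf, *Thick ideals in Deligne's category $\underline{\operatorname{Rep}}(O_\delta)$*, J. Algebra 480 (2017).

[Co1] K. Coulembier, *Tensor ideals, Deligne categories and invariant theory*, Selecta Math. 24 (2018).

[Co2] K. Coulembier, *Monoidal abelian envelopes*, Compos. Math. 157 (2021).

[Co3] K. Coulembier, *Homological kernel of monoidal functors*, arXiv:2107.02374.

[De1] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift II, Birkhäuser, 1990.

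[De2] P. Deligne, *Catégories tensorielles*, Mosc. Math. J. 2 (2002).

[De3] P. Deligne, *La catégorie des représentations du groupe symétrique $S_t$, lorsque $t$ n'est pas un entier naturel*, Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., 2007.

[EHS] I. Entova-Aizenbud, V. Hinich, V. Serganova, *Deligne categories and the limit of categories $\operatorname{Rep}(GL(m|n))$*, Int. Math. Res. Not. (2020).

[ES] M. Ehrig, C. Stroppel, *On the category of finite-dimensional representations of $\operatorname{OSp}(r|2n)$: Part I*, arXiv preprint, 2016.

[FLP] J. Flake, R. Laugwitz, S. Posur, *Restriction functors and abelian envelopes for cobordism categories*, arXiv:2612.30294.

[KOK] M. Khovanov, V. Ostrik, Y. Kononov, *Two-dimensional topological theories, rational functions and their tensor envelopes*, Selecta Math. 28 (2022).

[KS] M. Khovanov, R. Sazdanovic, *Bilinear pairings on two-dimensional cobordisms and generalizations of the Deligne category*, Fund. Math. 264 (2024).

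[LZ] G. Lehrer, R. Zhang, *The first fundamental theorem of invariant theory for the orthosymplectic supergroup*, Comm. Math. Phys. 349 (2017).

[QSS] H.-G. Quebbemann, W. Scharlau, M. Schulte, *Quadratic and Hermitian forms in additive and abelian categories*, J. Algebra 59 (1979).

[SS] S. Samchuck-Schnarch, A. Savage, *Diagrammatics for real supergroups*, Ann. Represent. Theory 1 (2024).
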